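\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}

\title{The exact asymptotic power of Phi-divergence tests\\ for general mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Summary:} We study the tests based on $\Phi$-divergences, among them higher criticism and the Berk--Jones test, for detecting signals that are mixed into a large sample of noise. We determine their asymptotic power for every parameter $s\in\R$ and every sequence of signal distributions, without contiguity or regularity assumptions. The type 2 error probability is the product of a Poisson factor, which comes from the extreme observations, and a Gaussian factor, which does not depend on $s$. For $s<1$ this gives the complete list of limit distributions under alternatives. Against sparse alternatives the power is asymptotically nondecreasing in $s$. For the normal mixture we find the critical window of each test and the limiting power inside it. In the very sparse case the window depends on $s$ through an explicit power of $\log\log n$, and no member of the family is best.
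\end{abstract}

\section{Introduction}\label{sec:intro}

Screening problems in genomics, disease surveillance and astronomy produce many observations, of which at most a small fraction carries a signal. The first task is to decide whether any signal is present. Let $P_0$ be a known continuous noise distribution and $\mu_n$ an unknown signal distribution. We observe independent $X_{n,1},\dots,X_{n,n}$ with distribution
\[
Q_n=(1-\eps_n)P_0+\eps_n\mu_n
\]
and test $\mathcal H_{0,n}:\eps_n=0$ against $\mathcal H_{1,n}:\eps_n>0$. Our only standing assumption is $\eps_n\le 1/2$. Limits are taken as $n\to\infty$, and $L=\log\log n$ throughout.

For normal noise and a shifted normal signal, Ingster \cite{Ing} found the boundary between the detectable and the undetectable parameters. Donoho and Jin \cite{DJ} showed that higher criticism attains it. Jager and Wellner \cite{JW} embedded higher criticism and the test of Berk and Jones \cite{BJ} into a family $S_n(s)$ of statistics based on $\Phi$-divergences, and proved the same optimality for $s\in[-1,2]$. More general mixtures were treated by Cai and Wu \cite{CW} and, for higher criticism on the boundary itself, by Ditzhaus and Janssen \cite{DiJa}.

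The closest work is that of Ditzhaus \cite{Dit}, who gave two criteria for all $s\in\R$. By his Theorem 3.1, detection is complete if the standardized deviation of $Q_n$ from $P_0$ is of larger order than $L$ at a tail probability $v_n$ with $nv_n\to\infty$. By his Theorem 3.2, the tests have no power if the hypotheses are mutually contiguous and this deviation is $o(L^{-1/2})$ on most of its range. He also raised the question of how $s$ should be chosen.

Since then, Kotekal \cite{Kot} has extended the theory of detection boundaries, and Donoho and Kipnis \cite{DK} have given conditions under which higher criticism is powerless. D\"umbgen and Wellner \cite{DW} proved a general consistency criterion for a corrected version of $S_n(s)$. They also showed that the Berk--Jones type tests have no power against alternatives that converge in quadratic mean at the rate $n^{-1/2}$. Porter and Stewart \cite{PS} showed by a higher-order analysis that higher criticism is less sensitive than the generalized likelihood ratio test in the normal mixture. As far as we know, the limiting power between the two extreme cases has not been determined for general mixtures.

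This paper contains the following results.
\begin{enumerate}[(i)]
\item We give a formula for the power which holds, up to $o(1)$, for all $s\in\R$ and all alternatives. It covers fixed levels as well as levels tending to zero. Necessary and sufficient conditions for the conclusions of both theorems of \cite{Dit} follow from it.
\item For $s<1$ we list all limit distributions that the statistic can have under alternatives.
\item Against sparse alternatives, a larger $s$ is asymptotically never worse at a fixed level.
\item For the normal mixture with signal strength $\sqrt{2r\log n}$ we compute the limiting power in the critical window, for all $r\in(0,1)$ and $s\in\R$. If $r>1/4$, the test needs more signals than the likelihood ratio test by a factor of order $L^{\sqrt r}$ for $s\le r^{-1/2}$, and of order $L^{(1-\sqrt r)/(s-1)}$ for $s\ge r^{-1/2}$.
\end{enumerate}
Section \ref{sec:test} recalls the tests. Section \ref{sec:alt} contains the general results and Section \ref{sec:appl} the normal mixture. A discussion follows in Section \ref{sec:disc}, and all proofs are in Section \ref{sec:proofs}.

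\section{The test family and its limit under the null}\label{sec:test}

\subsection{The test statistics}
We pass to $p$-values, so that $P_0$ is uniform on $(0,1)$ and $\mu_n$ is an arbitrary distribution on $(0,1)$. For $s\in\R$ let $\phi_s$ be the convex function on $(0,\infty)$ with $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(z)=z^{s-2}$. With $\F_n$ the empirical distribution function, put
\[
K_s(w,v)=v\,\phi_s\Bigl(\frac wv\Bigr)+(1-v)\,\phi_s\Bigl(\frac{1-w}{1-v}\Bigr),\qquad
S_n(s)=\sup_{v:\ 0<\F_n(v)<1}K_s(\F_n(v),v).
\]
The function $K_s$ is convex in each argument and vanishes on the diagonal. Higher criticism corresponds to $s=2$ and the Berk--Jones test to $s=1$.

\subsection{Limit distribution under the null}
Let $r_n=L+\frac12\log L-\frac12\log(4\pi)$. By \cite{JW} and \cite[Theorem 2.1]{Dit}, for all $s$,
\begin{equation}\label{eq:null}
P_0^n\bigl(nS_n(s)\le r_n+x\bigr)\to\Psi(x)=\exp(-4e^{-x}).
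\end{equation}
So the tests that reject for $nS_n(s)>r_n+x$ all have the asymptotic level $1-\Psi(x)$.

\section{Asymptotic power under the alternative}\label{sec:alt}

Fix numbers $c_n\to\infty$ with $c_n\le n^{1/5}$. We want to evaluate the type 2 error probability
\[
\Psi_{n,s}(x)=Q_n^n\bigl(nS_n(s)\le c_n+x\bigr).
\]
The choice $c_n=r_n$ corresponds to a fixed level. Let $G_n$ be the distribution function of $Q_n$. On the logistic scale $u=u(t)=e^t/(1+e^t)$ the standardized deviation from the null is
\[
\delta_n(t)=\sqrt n\,\frac{G_n(u)-u}{\sqrt{u(1-u)}},\qquad t\in\R.
\]
Let $Z$ be the centered stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-t'|/2}$. We write $\varphi$, $\Phi$ and $\Pb=1-\Phi$ for the standard normal density, distribution function and tail. Set
\[
b_n=\sqrt{2c_n},\qquad T_n=\log\log c_n,\qquad t_n=\log(n/c_n^3).
\]

We separate the extreme observations from the others at a place where the signal is not strong. Call $\tau$ \emph{admissible} if $|\delta_n(t)|\le b_n-\sqrt{T_n}$ whenever $\tau-T_n\le|t|\le\tau$. Let $\tau_n$ be the largest admissible number among $t_n-2jT_n$, where $j$ is an integer with $0\le j<(\log c_n)/(2T_n)$. If there is none, let $\tau_n=t_n$. Put $I_n=[-\tau_n,\tau_n]$ and $d_n=u(-\tau_n)$. For large $n$ we have $c_n^3/2\le nd_n\le c_n^4$.

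The extreme observations enter through a Poisson point process with intensity $nQ_n$. Let $N_0(v)$ and $N_1(v)$ be its numbers of points in $(0,v]$ and in $(1-v,1)$, and define
\begin{equation}\label{eq:Pi}
\Pi_n(s,x)=\prod_{j=0}^1P\Bigl(nK_s\bigl(N_j(v)/n,v\bigr)\le c_n+x\text{ for all }v\le d_n\text{ with }0<N_j(v)<n\Bigr).
\end{equation}
The other observations enter through a measure $\nu_n$ on $[0,1]$, which depends neither on $s$ nor on $x$. For each nonempty window $J_t=[t,t+T_n]\cap I_n$ let
\[
\pi_n(t)=P\bigl(|Z+\delta_n|\le b_n\text{ on }J_t\bigr),\qquad \theta_n(t)=\Bigl(1-\sup_{J_t}|\delta_n|/b_n\Bigr)_+ .
\]
Then $\nu_n$ is the image of the measure $-T_n^{-1}\log\pi_n(t)\,dt$ under the map $\theta_n$. Its total mass may be infinite.

\begin{theorem}[Exact power]\label{th:main}
For every $s\in\R$ and every sequence of alternatives, uniformly for $x$ in bounded sets,
\begin{equation}\label{eq:main}
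\Psi_{n,s}(x)=\Pi_n(s,x)\,\exp\Bigl(-\int_{[0,1]}e^{-\theta x}\,\nu_n(d\theta)\Bigr)+o(1).
\end{equation}
\end{theorem}

We call the two factors the Poisson factor and the Gaussian factor. The number $\theta_n(t)$ is the fraction of the barrier $b_n$ that the noise still has to cover in the window $J_t$. Pure noise contributes at $\theta=1$, and a signal that reaches the barrier by itself contributes at $\theta=0$.

\emph{From now on, except in the proof of Theorem \ref{th:main}, we take $c_n=r_n$.} Under a mild condition the Gaussian factor is an elementary integral. Formulas of this type for high moving boundaries are classical, see H\"usler \cite{Hus}.

\begin{theorem}[Closed form]\label{th:closed}
Suppose that $|\delta_n|\le(1-\kappa)b_n$ on $[-t_n,t_n]$ for some $\kappa>0$. Suppose also that, after removing at most $(\log n)^{o(1)}$ unit intervals from $[-t_n,t_n]$, we have $\delta_n(t)-\delta_n(t')=o(1/b_n)$ uniformly for $|t-t'|\le b_n^{-2}$. Then the Gaussian factor equals
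\begin{equation}\label{eq:closed}
\exp\Bigl(-\frac12\int_{-t_n}^{t_n}\bigl\{h^+\varphi(h^+)+h^-\varphi(h^-)\bigr\}\,dt\Bigr)+o(1),\qquad h^\pm=\sqrt{2(r_n+x)}\mp\delta_n .
\end{equation}
In particular, it tends to $\Psi(x)$ if the first condition holds and $|\delta_n|\le1/L$ outside $(\log n)^{o(1)}$ unit intervals.
\end{theorem}

The second condition holds, for instance, if $\delta_n$ is Lipschitz with constant $o(b_n)$.

Next we ask which limits can occur. Let $\mathcal L$ consist of the zero function and of the functions
\begin{equation}\label{eq:L}
x\mapsto\exp\Bigl(-4e^{-x}-\int_{[0,1]}e^{-\theta x}\,\nu(d\theta)\Bigr),\qquad \nu\text{ a finite measure}.
\end{equation}
An atom of $\nu$ at $0$ corresponds to mass that escapes to $+\infty$.

\begin{theorem}[All limit distributions]\label{th:laws}\
\begin{enumerate}[(a)]
\item Every member of $\mathcal L$ is the pointwise limit of $\Psi_{n,s}$, for all $s\in\R$, under some sequence of alternatives with $\eps_n\to0$.
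\item For arbitrary alternatives, every subsequence has a further subsequence along which the Gaussian factor converges pointwise to a member of $\mathcal L$. If $s<1$, the same is true of $\Psi_{n,s}$ itself.
\end{enumerate}
\end{theorem}

Thus for $s<1$ the possible nonzero limits of the type 2 error probability, as functions of the level $\alpha$, are exactly
\[
(1-\alpha)\exp\Bigl(-\int_{[0,1]}\bigl(-\tfrac14\log(1-\alpha)\bigr)^{\theta}\,\nu(d\theta)\Bigr).
\]
The two situations of \cite[Theorems 3.1 and 3.2]{Dit} are the extreme members of $\mathcal L$.

\begin{corollary}[Complete detection and no power]\label{cor}
Let $s\in\R$.
\begin{enumerate}[(a)]
\item $\Psi_{n,s}\to0$ pointwise if and only if $\Pi_n(s,x)\exp(-\nu_n[0,1])\to0$ for all $x$. This is the case if $\sup_{|t|\le t_n}|\delta_n(t)|-b_n\to\infty$.
\item $\Psi_{n,s}\to\Psi$ pointwise if and only if $\nu_n[0,1]\to4$ and $\Pi_n(s,x)\to1$ for all $x$. This is the case whenever $Q_n^n$ is contiguous to $P_0^n$.
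\end{enumerate}
\end{corollary}

In particular, the condition on the size of the deviation in \cite[Theorem 3.2]{Dit} is not needed. Since $s$ appears only in the Poisson factor, the members of the family can also be compared.

\begin{theorem}[Comparison]\label{th:comp}
If $\eps_n\le L^{-2}$ and $s<s'$, then $\Psi_{n,s'}(x)\le\Psi_{n,s}(x)+o(1)$ for every $x$ and every sequence of signal distributions.
\end{theorem}

\section{Application}\label{sec:appl}

We consider the noise $N(0,1)$ and the signal $N(\vartheta_n,1)$, where $\vartheta_n=\sqrt{2r\log n}$ and $r\in(0,1)$. Put $\gamma=1-\sqrt r$ and
\[
D_n=\Bigl(\frac2\pi\Bigr)^{1/4}\frac{\eps_nn^{1/2+r}}{\sqrt{\vartheta_n}},\qquad
A_n=n\eps_n\Pb\bigl(\Pb^{-1}(1/n)-\vartheta_n\bigr)\sim\frac{\eps_nn^{1-\gamma^2}}{\gamma\,(4\pi\log n)^{\sqrt r/2}} .
\]
For $r\le1/4$ the number $D_n$ approximates the peak of $\delta_n$. The number $A_n$ is the expected number of signals with a $p$-value below $1/n$. The likelihood ratio test has nontrivial power when $\eps_n\asymp n^{-1/2-r}$ for $r\le1/4$, and when $A_n\asymp1$ for $r>1/4$, see \cite{Ing,DiJa}. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let
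\[
R(z)=\phi_s(1+z)^{\sqrt r}/z,\qquad z>0 .
\]

\begin{theorem}\label{th:normal}\
\begin{enumerate}[(a)]
\item Let $r<1/4$, or let $r=1/4$ and $s\le2$. If
\[
(2+2\sqrt2)^{1/2}\,\vartheta_n\exp\bigl(-\tfrac12(b_n-D_n)_+^2\bigr)\to\lambda\in(0,\infty),
\]
which implies $D_n\sim(\sqrt2-1)\sqrt L$, then
\[
\frac{\Psi_{n,s}(x)}{\Psi(x)}\to
\begin{cases}
\exp(-\lambda e^{-x/\sqrt2})&\text{if }r<1/4,\\
\exp(-\frac\lambda2e^{-x/\sqrt2})&\text{if }r=1/4,\ s<2,\\
2^{-1/2}\exp(-\frac\lambda2e^{-x/\sqrt2})&\text{if }r=1/4,\ s=2.
\end{cases}
\]
\item Let $r>1/4$ and $s\sqrt r<1$. Then $R$ has a unique maximizer $z_*$. If
$\sqrt L\,\bigl(A_nR(z_*)L^{-\sqrt r}-1\bigr)\to\omega\in\R$, then
\[
\Psi_{n,s}(x)\to\Psi(x)\,\Pb\Bigl(\frac{\omega z_*}{\sqrt{(1+z_*)\phi_s(1+z_*)}}\Bigr).
\]
\item Let $r\ge1/4$ and $s\sqrt r\ge1$. Suppose that $A_n\bigl(s(s-1)L\bigr)^{-\gamma/(s-1)}\to a\in(0,\infty)$, where $a<1-2^{-1/2}$ in the case $(r,s)=(1/4,2)$. Then
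\[
\Psi_{n,s}(x)\to\Psi(x)\,P\bigl(\Gamma_i\ge a\,i^{s\gamma/(s-1)}\text{ for all }i\ge1\bigr).
\]
If $s\sqrt r=1$, the last probability is $(1-a)_+$.
\end{enumerate}
\end{theorem}

As $\lambda$, $\omega$ or $a$ runs through its range, the limit runs from $\Psi$ to $0$. At $(r,s)=(1/4,2)$ parts (c) and (a) do so together. For $r<1/4$ all members of the family behave alike, and they need more signals than the likelihood ratio test by a factor of order $(\log n)^{1/4}L^{1/2}$. For $r>1/4$ the factor is the one stated in the introduction. For example, at $r=4/9$ it is $L^{2/3}$ for the Berk--Jones test, $L^{1/3}$ for higher criticism and $L^{1/6}$ for $s=3$. Part (c) is a local analogue of the Poisson boundaries found in \cite{BJ,JW} for fixed alternatives.

\section{Discussion}\label{sec:disc}

Theorems \ref{th:comp} and \ref{th:normal} answer the asymptotic form of the question of how to choose $s$. At a fixed level, each member of the family is dominated against sparse alternatives by all members with larger $s$, and is beaten by an unbounded factor by some of them. This should not be read as practical advice. The differences are powers of $\log\log n$, and the numerical comparisons of Li and Siegmund \cite{LS} mostly favor the Berk--Jones statistics.

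Our results have some limits. For rough $\delta_n$ the measure $\nu_n$ is given through crossing probabilities of $Z$ on short windows, and we have no closed form for it. For $s\ge1$ we describe the limit distributions through \eqref{eq:main} but do not list them. Critical values above $n^{1/5}$ are not treated, and Theorem \ref{th:comp} makes no claim for levels tending to zero.

\section{Proofs}\label{sec:proofs}

We mostly drop the index $n$. The number $x=x_n$ is bounded, and
\[
b(x)=\sqrt{2(c+x)}=b+x/b+O(b^{-3}).
\]
The letter $C$ denotes constants that do not depend on $n$. We pass to subsequences without comment when distinguishing cases. The first lemma collects known facts about $Z$.

\begin{lemma}\label{lem:gauss}\
\begin{enumerate}[(a)]
\item For an absolutely continuous $\eta$ on $[t',t'']$ let $\|\eta\|^2=\eta(t')^2+\int_{t'}^{t''}(\eta'+\eta/2)^2$. For every measurable set $A$ of paths on this interval,
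\[
\bigl|\Phi^{-1}(P(Z+\eta\in A))-\Phi^{-1}(P(Z\in A))\bigr|\le\|\eta\| .
\]
In particular, the two probabilities differ by at most $\|\eta\|$.
\item Let $E_1,\dots,E_k$ be events determined by $Z$ on intervals with mutual distances at least $g$. Put $\rho=e^{-g/2}$ and $\sigma=2\rho/(1-\rho)$, or $\sigma=\rho$ if $k=2$. Then $P(\bigcap E_j)\le\prod P(E_j)^{1/(1+\sigma)}$. If $\sigma<1$, also $P(\bigcap E_j)\ge\prod P(E_j)^{1/(1-\sigma)}$.
\item Let $h$ be bounded on an interval of length at most $T$, where $T\ge1$, and let $a=\inf h$. Let $m_T\le CT$ be the median of $\sup_{[0,T]}Z$. Then $\psi(\Delta)=\Phi^{-1}(P(Z\le h+\Delta))$ is concave and $\psi(\Delta)\le a+\Delta$. If $a+\Delta\ge m_T$, then $\psi(\Delta)\ge a+\Delta-m_T$. Moreover, the crossing of an upper and of a lower boundary by $Z$ are nonpositively correlated events.
\item As $a\to\infty$, we have $P(\sup_{[0,\lambda/a^2]}Z>a)/\Pb(a)\to\mathcal H(\lambda)$ locally uniformly in $\lambda$, and $\mathcal H(\lambda)\sim\lambda/2$ as $\lambda\to\infty$.
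\end{enumerate}
\end{lemma}

\begin{proof}
Since $dZ=-\frac12Z\,dt+dW$ for a Brownian motion $W$, the number $\|\eta\|$ is the Cameron--Martin norm. So (a) is the Neyman--Pearson lemma for a Gaussian shift.

For (b), the Markov property bounds the correlation of linear functionals on the $i$th and the $j$th interval by $\rho^{|i-j|}$. Hence the covariance matrix of finitely many values of $Z$ lies between $1-\sigma$ and $1+\sigma$ times its block diagonal part. Theorem 1 of Chen, Dafnis and Paouris \cite{CDP} states that $E\prod f_j\le\prod\|f_j\|_p$ for nonnegative functions $f_j$ of the blocks if the covariance is at most $p$ times its block diagonal part, and that the reverse inequality holds if it is at least $p$ times that part. Apply this to indicators, and approximate the events by cylinder events.

In (c), concavity is Ehrhard's inequality \cite{Ehr}, the upper bound comes from a single time point, and the lower bound is Borell's inequality \cite{Bor}. The last claim is Pitt's association theorem \cite{Pitt}. Part (d) is Pickands' lemma, see \cite[Section D]{Pit}.
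\end{proof}

Let $y(t)=nu(t)(1-u(t))$, and let $\mathbb U_n$ be the uniform empirical distribution function. We use the weighted approximation of Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason \cite{CCHM} with exponent $1/5$. On the logistic scale it says that, on a suitable probability space and with a copy of $Z$ depending on $n$,
\begin{equation}\label{eq:cchm}
\sup_{t:\,y(t)\ge1}y(t)^{1/5}\,\Bigl|\sqrt n\,\frac{\mathbb U_n(u(t))-u(t)}{\sqrt{u(t)(1-u(t))}}-Z(t)\Bigr|=O_P(1).
\end{equation}
We realize $\F_n$ as $\mathbb U_n\circ G$. For $J\subset\R$ let $E(J)$ be the event that $nK_s(\F_n(u),u)\le c+x$ for all $u\in u(J)$ with $0<\F_n(u)<1$. Thus $\Psi_{n,s}(x)=P(E(\R))$.

\begin{lemma}\label{lem:approx}
If $J\subset[-t_n,t_n]$ is a finite union of closed intervals, possibly depending on $n$, then
\[
P(E(J))=P\bigl(|Z+\delta|\le b(x)\text{ on }J\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
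We have $y\asymp ne^{-|t|}$ and $|(\log y)'|\le1$. On $[-t_n,t_n]$ we have $y\ge c^3/2$, so $b\le Cy^{1/6}$. Since $Q\ge P_0/2$, with probability tending to one $0<\F_n<1$ on this range. Let $\zeta=\sqrt n(\F_n(u)-u)/\sqrt{u(1-u)}$. If $|\zeta|\le2b$, Taylor's formula gives $nK_s(\F_n(u),u)=\frac12\zeta^2(1+O(b/\sqrt y))$. By convexity, $nK_s(\F_n(u),u)\le c+x$ therefore means that $\zeta$ lies in an interval with endpoints $\pm b(x)+O(y^{-1/6})$.

The variable $\zeta(t)$ has mean $\delta(t)$ and variance at most $1+|\delta(t)|/\sqrt{y(t)}$. If $|\delta(t)|>2b$ for some $t\in J$, both probabilities tend to $0$ by Chebyshev's inequality.

So assume that $|\delta|\le2b$ on $J$. Then $G(u(t))=u(t')$ with $|t'-t|\le Cb/\sqrt y\le Cy^{-1/3}$. By \eqref{eq:cchm}, uniformly on $J$,
\[
\zeta(t)-\delta(t)=\bigl(Z(t')+O_P(y^{-1/5})\bigr)\bigl(1+O(y^{-1/3})\bigr).
\]
Let $\xi_j$ be the H\"older norm of order $2/5$ of $Z$ on $[j-1,j+2]$, including the supremum norm. The $\xi_j$ have a common finite mean. For $t\in J\cap[j,j+1]$ we get
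\[
|\zeta(t)-\delta(t)-Z(t)|\le C\xi_j\,y^{-2/15}+O_P(y^{-1/5}).
\]
Moreover, $E\sum_{|j|\le t_n+1}\xi_j\,y(j)^{-1/15}\le Cc^{-1/5}\to0$. Put $\eta=y^{-1/15}$. Outside an event of probability $o(1)$, the event $E(J)$ thus lies between the two events $\{|Z+\delta|\le b(x)\mp\eta\text{ on }J\}$. Apply Lemma \ref{lem:gauss}(a) to the upper and to the lower boundary separately. It shows that the probabilities of these two events differ by at most $4\|\eta\|$, where the norm is taken on $[-t_n,t_n]$. Finally, $\|\eta\|\le Cc^{-1/5}\to0$.
\end{proof}

For $J\subset\R$ put $f(J)=-\log P(|Z+\delta|\le b(x)\text{ on }J\cap I)$, and let
\[
B(x)=e^{-f(I)},\qquad f_x(t)=f([t,t+T]),\qquad\Lambda(x)=\frac1T\int_\R f_x(t)\,dt .
\]
Note that $\Lambda(0)=\nu_n[0,1]$.

\begin{lemma}\label{lem:local}
$B(x)=e^{-\Lambda(x)}+o(1)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:gauss}(b) with $g=\sqrt T$, so that $\sigma\to0$. Let $J$ be an interval and $\ell>0$. Apply the upper bound to the intervals $[t,t+\ell]\subset J$ with $t\in t'+(\ell+g)\mathbb Z$, and integrate over $t'\in[0,\ell+g)$. This gives
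\begin{equation}\label{eq:avg}
\int_{\{t:[t,t+\ell]\subset J\}}f([t,t+\ell])\,dt\le(1+\sigma)(\ell+g)f(J).
\end{equation}
With $J=\R$ and $\ell=T$ we obtain $B\le\exp(-(1-o(1))\Lambda)$. This proves the upper bound, and also the lemma when $\Lambda\to\infty$.

Now let $\Lambda$ be bounded. Take $\ell=g$ and a window of length $T$ for $J$ in \eqref{eq:avg}, and integrate over all windows. For large $n$ this gives $\int f([t,t+g])\,dt\le3g\Lambda$. Cut $\R$ at the points $t\in t'+T\mathbb Z$. Use the lower bound of Lemma \ref{lem:gauss}(b) for the intervals $[t+g,t+T]$, and a union bound for the intervals $[t,t+g]$. Since $1-e^{-f}\le f$,
\[
B\ge\exp\Bigl(-\frac1{1-\sigma}\sum_{t\in t'+T\mathbb Z}f_x(t)\Bigr)-\sum_{t\in t'+T\mathbb Z}f([t,t+g]).
\]
Averaging over $t'\in[0,T)$ and Jensen's inequality give $B\ge e^{-\Lambda/(1-\sigma)}-3g\Lambda/T=e^{-\Lambda}-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
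Steps 1 and 2 show that $\Psi_{n,s}(x)=\Pi_n(s,x)B(x)+o(1)$. Step 3 evaluates $B(x)$.

\emph{Step 1: no candidate for $\tau_n$ is admissible.} Then $I=[-t_n,t_n]$ contains $k\ge e^T/(2T)$ points, at mutual distances at least $T$, where $|\delta|>b-\sqrt T$. By Lemma \ref{lem:gauss}(b), $B(x)\le\Phi(\sqrt T+1)^{k/2}$ for large $n$. This tends to $0$, because $k\Pb(\sqrt T+1)\to\infty$. By Lemma \ref{lem:approx}, $\Psi_{n,s}(x)\le P(E(I))\to0$ as well.

\emph{Step 2: $\tau=\tau_n$ is admissible.} Let $J^\circ=\{t:\tau-T\le|t|\le\tau\}$. By Lemma \ref{lem:approx}, a union bound and Lemma \ref{lem:gauss}(c),
\[
1-P(E(J^\circ))\le4\lceil T\rceil\,\Pb(\sqrt T-1-m_1)+o(1)\to0 .
\]
Hence $\Psi_{n,s}(x)$ differs by $o(1)$ from the probability of the intersection of
\[
E_0=E((-\infty,-\tau]),\qquad E([-\tau+T,\tau-T]),\qquad E_1=E([\tau,\infty)).
\]
Also, $G(u)/u\to1$ and $(1-G(u))/(1-u)\to1$ uniformly on $u(J^\circ)$.

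We show that these three events are asymptotically independent. Let $v<v'$, let $g_1$ vanish outside $(0,v]$, and let $g_2$ vanish outside $(v',1)$. Under $Q$ their covariance is $-Eg_1Eg_2$. By the Cauchy--Schwarz inequality, their correlation is at most
\[
\Bigl(\frac{G(v)(1-G(v'))}{(1-G(v))G(v')}\Bigr)^{1/2}
\]
in absolute value. Maximal correlation does not increase when one passes to $n$ independent copies \cite{Wit}. So the same quantity bounds $|P(A\cap A')-P(A)P(A')|$ whenever $A$ is determined by $\F_n$ on $(0,v]$ and $A'$ by $\F_n$ on $[v',1)$. If $v,v'$ are the endpoints of a component of $u(J^\circ)$, the bound is $e^{-T/2}(1+o(1))\to0$. Applying it twice gives the independence.

The middle event has probability $B(x)+o(1)$ by Lemma \ref{lem:approx}. The total variation distance between a binomial distribution with parameters $n,p$ and the Poisson distribution with mean $np$ is at most $p$. Since $G(d)\le2d\to0$, the sample points in $(0,d]$ can be replaced by the Poisson points at a cost of $o(1)$ in total variation. The same holds in $(1-d,1)$. As $K_s(1-w,1-v)=K_s(w,v)$, we obtain $P(E_0)P(E_1)=\Pi_n(s,x)+o(1)$.

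\emph{Step 3: the dependence on $x$.} We claim that, for every fixed $K$,
\begin{equation}\label{eq:claim}
f_x(t)=(1+o(1))\,e^{-\theta_n(t)x}f_0(t)\quad\text{uniformly over all $t$ with }\min\{f_0(t),f_x(t)\}\le K .
\end{equation}
This completes the proof, as follows. If $\Lambda(0)$ or $\Lambda(x)$ is bounded, then $B(0)$ or $B(x)$ is bounded away from $0$ by Lemma \ref{lem:local}. So \eqref{eq:claim} applies to all windows and gives $\Lambda(x)=\int e^{-\theta x}\nu_n(d\theta)+o(1)$. If both tend to infinity, then so does $\int e^{-\theta x}\nu_n(d\theta)\ge e^{-|x|}\Lambda(0)$. In either case Lemma \ref{lem:local} shows that $B(x)$ is the Gaussian factor up to $o(1)$.

To prove \eqref{eq:claim}, fix a window $J=J_t$ and write $\theta=\theta_n(t)$ and $\Delta=b(x)-b$. Let
\[
a^\pm=\inf_J(b\mp\delta),\qquad a=\min(a^+,a^-),\qquad
p^\pm(\Delta)=P\Bigl(\sup_J\pm(Z+\delta)>b+\Delta\Bigr)=\Pb(\psi^\pm(\Delta)).
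\]
Then $\theta=a_+/b$ and $a\le b$. The assumption in \eqref{eq:claim} bounds $a$ from below. Put $p=p^+(0)+p^-(0)\ge\Pb(a)$. We show for each sign that
\begin{equation}\label{eq:p}
p^\pm(\Delta)=e^{-\theta x}p^\pm(0)+o(p).
\end{equation}
Recall that $-(\log\Pb)'(z)=z_++O(1)$, and that $m_T=o(\sqrt b)$. There are three cases.
\begin{itemize}
\item $a^\pm>a+\sqrt b$. By Lemma \ref{lem:gauss}(c), both $p^\pm(\Delta)$ and $p^\pm(0)$ are at most $\Pb(a+\sqrt b-1-m_T)=o(\Pb(a))$.
\item $a^\pm\le2\sqrt b$. Then $\theta\to0$. By Lemma \ref{lem:gauss}(a), $\psi^\pm$ is Lipschitz with constant $\sqrt{1+T/4}$. Also $\psi^\pm\le2\sqrt b+1$ on $[-1,1]$. Hence $\log(p^\pm(\Delta)/p^\pm(0))=O(\sqrt{T/b})\to0$.
\item $2\sqrt b<a^\pm\le a+\sqrt b$. On $[-\sqrt b,\sqrt b]$ the concave function $\psi^\pm$ stays within $m_T$ of the line $z\mapsto a^\pm+z$. So its slope on $[-1,1]$ is $1+O(m_T/\sqrt b)$, and
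\[
\log\bigl(p^\pm(\Delta)/p^\pm(0)\bigr)=-(a+O(\sqrt b))(1+o(1))\Delta=-\theta x+o(1).
\]
\end{itemize}
This proves \eqref{eq:p}.

If $a>\sqrt b$, all the $p^\pm$ tend to $0$. By the last part of Lemma \ref{lem:gauss}(c) we then have $f_x(t)\sim p^+(\Delta)+p^-(\Delta)$ and $f_0(t)\sim p$, so \eqref{eq:claim} follows. If $a\le\sqrt b$, then $\theta\to0$, and \eqref{eq:p} gives
\[
|e^{-f_x(t)}-e^{-f_0(t)}|\le\sum_\pm|p^\pm(\Delta)-p^\pm(0)|=o(p)=o(1-e^{-f_0(t)}).
\]
One of the two exponentials is at least $e^{-K}$. Hence $f_x(t)-f_0(t)=o(f_0(t))$, which is \eqref{eq:claim} again.
\end{proof}

From here on $c=r_n$.

\begin{proof}[Proof of Theorem \ref{th:closed}]
For large $n$ we have $\tau_n=t_n$ and $\kappa b/2\le h^\pm\le3b$. Let $q$ be the integrand of \eqref{eq:closed}, including the factor $1/2$, extended by $0$ outside $I$. By Lemma \ref{lem:gauss}(c), both $f_x(t)$ and $\int_t^{t+T}q$ are at most $(\log n)^{-\kappa^2/2}$ for every $t$. So the windows that meet a removed interval or an endpoint of $I$ are negligible. By Lemma \ref{lem:local} it suffices to show that $f_x(t)\sim\int_t^{t+T}q$ uniformly for the other windows. As before, $f_x(t)$ is asymptotically the sum of the two one-sided crossing probabilities. We may thus consider one boundary $h=h^\pm$.

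Fix a large $K$, and divide the window into blocks of equal length between $K/b^2$ and $2K/b^2$. On a block, $h$ varies by $o(1/b)$. By Lemma \ref{lem:gauss}(d), the crossing probability on a block is $\frac12\int_{\rm block}h\varphi(h)$, up to a relative error which vanishes as $n\to\infty$ and then $K\to\infty$. The union bound gives the upper estimate.

For the lower estimate, shorten each block by $\sqrt K/b^2$. The same evaluation holds for the crossing probabilities $p_i$ of the shortened blocks, and $p_i\le e^{-b^2/C}$. By Lemma \ref{lem:gauss}(b), the probability of crossings on two blocks at distance $g$ is at most
\[
(p_ip_j)^{1/(1+\rho)}\le(p_i+p_j)\exp\bigl(-b^2\tanh(g/4)/C\bigr).
\]
Here $b^2g\ge\sqrt K+(|i-j|-1)K$, and $\tanh(g/4)\ge\min(g,1)/5$. The sum over all pairs is therefore at most $C(e^{-\sqrt K/C}+Tb^2e^{-b^2/C})\sum p_i$. Bonferroni's inequality proves \eqref{eq:closed}.

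The last claim follows because $b(x)\varphi(b(x))\sim2e^{-x}/\log n$ and $t_n\sim\log n$.
\end{proof}

For the Poisson factor, let $N$ be $N_0$ or $N_1$, and let $M(v)=EN(v)$. We call a point $v\le d$ at which the inequality in \eqref{eq:Pi} fails a \emph{violation}. It is an upper violation if $N(v)>nv$, and a lower violation otherwise.

\begin{lemma}\label{lem:edge}
Each of the following statements holds with probability tending to one.
\begin{enumerate}[(a)]
\item If $\eps_n=0$, there is no violation.
\item If $\eps_n\le L^{-2}$, there is no lower violation.
\item If $s<1$, there is no violation with $M(v)\le\sqrt L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=\widetilde N\circ M$ with a unit rate Poisson process $\widetilde N$, and let $y=nv\le2L^4$. Then $M\ge(1-\eps)y\ge y/2$. Almost surely, $\widetilde N(m)/m$ is bounded, and it is bounded away from $0$ where $\widetilde N(m)\ge1$. Doob's inequality on dyadic intervals gives
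\[
\sup_{m\le2L^4}(\widetilde N(m)-m)^2/m=O_P(\log L).
\]
If $N/y\in[1/\lambda,\lambda]$, then $nK_s(N/n,v)\le C_\lambda(N-y)^2/y$. This proves (a).

At points with $1\le N\le y$, the ratio $N/y$ is bounded below in probability. So there $nK_s=O_P(1)(y-N)^2/y$ uniformly. In (b) we use $N\ge\widetilde N((1-\eps)y)$, which bounds this by $O_P(\eps^2L^4+\log L)=o_P(L)$. In (c) it is $O_P(y)=O_P(\sqrt L)$. Finally, for $s<1$ we have $\phi_s(z)\le Cz$ on $[1,\infty)$. So at points with $N>y$ and $M\le\sqrt L$ we have $nK_s\le C\widetilde N(\sqrt L)=O_P(\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laws}]
(a) First let $\nu$ have masses $\lambda_1,\dots,\lambda_k$ at points $\theta_1,\dots,\theta_k\in(0,1)$. Let $\delta$ be a sum of $k$ trapezoids with slopes $\pm1$ and disjoint supports in $[-\frac12\log n,-\frac14\log n]$. The $j$th trapezoid has height $(1-\theta_j)b$, and its top has length
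\[
2\lambda_j/(\theta_jb\,\varphi(\theta_jb))=(\log n)^{\theta_j^2+o(1)} .
\]
The corresponding $G$ has density $1+O(bn^{-1/4})$, so it is a mixture with $\eps_n=n^{-1/5}$. It agrees with the null near $0$ and near $1$, so $\Pi_n\to1$ by Lemma \ref{lem:edge}(a). In the integral in \eqref{eq:closed}, the $j$th top contributes $\lambda_je^{-\theta_jx}+o(1)$, the slopes contribute $o(1)$, and the rest contributes $4e^{-x}+o(1)$. This gives \eqref{eq:L}.

Every member of $\mathcal L$ is a pointwise limit of such functions. A diagonal argument at rational $x$ finishes the proof, since all the functions are monotone and the limit is continuous.

(b) If $\nu_n[0,1]\to\infty$, the limit is $0$. Otherwise $\nu_n$ converges weakly to some $\bar\nu$ along a subsequence. By Anderson's inequality \cite{And} and Theorem \ref{th:closed},
\begin{equation}\label{eq:and}
B(x)\le P(|Z|\le b(x)\text{ on }I)\to\Psi(x).
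\end{equation}
Here we used that a crossing of $\pm b(x)$ on $[-t_n,t_n]\setminus I$, a set of length $O(\log L)$, has probability $o(1)$. Thus $\int e^{(1-\theta)x}\bar\nu(d\theta)\ge4$ for all $x$. Letting $x\to-\infty$ gives $\bar\nu\{1\}\ge4$. So the limit has the form \eqref{eq:L}.

Let $s<1$. We may assume that $\tau_n$ is admissible. It suffices to show that $\Pi_n(s,x)-\Pi_n(s,0)\to0$, because a positive constant factor can be absorbed into $\nu\{0\}$. By symmetry we consider only the event $E_0$ of Step 2. By Lemma \ref{lem:edge}(c) and the Poisson approximation, only the points $v\le d$ with $\sqrt L\le M=nG(v)\le4L^4$ matter. With probability tending to one, $0<\F_n(v)<1$ at all of them. Moreover, $nv\le2M$.

Since $\phi_s(1+z)\ge\min(z^2,|z|)/C$, every $w$ with $nK_s(w,v)\le r_n+|x|$ satisfies $n|w-v|\le C(\sqrt{LM}+L)$. By convexity, $K_s(v+\lambda(w-v),v)\le\lambda K_s(w,v)$ for $0<\lambda<1$. So replacing $r_n$ by $r_n+x$ moves the endpoints of the acceptance interval for $n\F_n(v)$ by at most $C(\sqrt{M/L}+1)$. After standardization this is at most $C(L^{-1/2}+M^{-1/2})$.

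Now apply \eqref{eq:cchm} at the times $t$ given by $u(t)=G(v)$. They lie in an interval of length $O(\log L)$. Up to events of probability $o(1)$, both versions of $E_0$ lie between two events which ask $Z$ to stay in a band. The boundaries of the two bands differ by $2\eta$, where $\eta=CL^{-1/2}+(nu(t))^{-1/6}$. Since $\|\eta\|^2\le C(L^{-1}\log L+L^{-1/6})\to0$, Lemma \ref{lem:gauss}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The equivalence in (a) follows from \eqref{eq:main} and $e^{-|x|}\le e^{-\theta x}\le e^{|x|}$. The sufficient condition follows from Lemma \ref{lem:approx} applied to a single point. The equivalence in (b) follows from \eqref{eq:main}, \eqref{eq:and} and the bound $\bar\nu\{1\}\ge4$ for weak limits of $\nu_n$.

Let $Q_n^n$ be contiguous to $P_0^n$. Then the squared Hellinger distance between $Q_n$ and $P_0$ is $O(1/n)$. Write $(1+g)^2$, with $g\ge-1$, for the density of the absolutely continuous part of $Q_n$. Both $\int g^2$ and the singular mass are $O(1/n)$. Hence $|G(u)-u|\le2\int_0^u|g|+C/n$, and for $u\le1/2$,
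\[
|\delta|\le C\bar\delta(u)+C/\sqrt{nu},\qquad\bar\delta(u)=\sqrt{n/u}\int_0^u|g| .
\]
Hardy's inequality gives $\int_0^1\bar\delta(u)^2\,du/u\le4n\int g^2\le C$. Also $\bar\delta(u)\le\sqrt e\,\bar\delta(u')$ for $u\le u'\le eu$. Together with the same estimates for $u\ge1/2$, this yields
\[
\sum_{|j|\le t_n+1}\ \sup_{[j,j+1]}\delta^2\le C .
\]
So $\delta$ is bounded on $[-t_n,t_n]$, and $|\delta|>1/L$ on at most $CL^2$ of these unit intervals. By Theorem \ref{th:closed}, $B(x)\to\Psi(x)$. By Lemma \ref{lem:edge}(a), the events $E_0,E_1$ of Step 2 have probability tending to one under the null. By contiguity they do so under the alternative, and hence $\Pi_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
We may assume that $\tau_n$ is admissible, so that $N(d)/n\to0$ in probability. By \eqref{eq:main} and Lemma \ref{lem:edge}(b), it suffices to show that $K_{s'}(w,v)\ge K_s(w,v)$ for $v<w\le w_0$, with some $w_0>0$. For $z\ge0$,
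\[
\phi_{s'}(1+z)-\phi_s(1+z)=\int_0^z(z-z')\bigl\{(1+z')^{s'-2}-(1+z')^{s-2}\bigr\}\,dz'\ge\min(z^3,z)/C .
\]
Also $|\phi_{s'}(1-z)-\phi_s(1-z)|\le Cz^3$ for $0\le z\le1/2$. Therefore
\[
K_{s'}(w,v)-K_s(w,v)\ge(w-v)^3\bigl(1/(Cw^2)-C\bigr),
\]
which is nonnegative for small $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
We use the $p$-values $u=\Pb(z)$, so that $G(u)=(1-\eps)u+\eps\Pb(z-\vartheta)$. In all cases $\eps=n^{-\beta+o(1)}$ for some $\beta>1/2$. We have $\delta\ge0$ everywhere, and $\delta\le\sqrt n\,\eps\le1/L$ for $u\ge1/2$. For $r=1/4$ we have $A\sim D$.

Let $\Sigma(y)=n\eps\,\Pb(\Pb^{-1}(y/n)-\vartheta)$, so that $\Sigma(1)=A$. With $\chi=\varphi/\Pb$ and $z=\Pb^{-1}(y/n)$,
\begin{equation}\label{eq:elast}
\frac{d\log\Sigma}{d\log y}=\frac{\chi(z-\vartheta)}{\chi(z)} .
\end{equation}

\emph{1. The Gaussian factor for $r\le1/4$.} Here $D=O(\sqrt L)$. Put $w=z-2\vartheta$. Mills' ratio gives
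\[
\delta=De^{-w^2/4}+O(L^2/\vartheta),\qquad|dt/dw|\sim2\vartheta\qquad\text{uniformly for }|w|\le L .
\]
It also gives $\delta\le CD\vartheta^2e^{-\min(w^2,\vartheta^2)/4}$ for $0\le z\le\sqrt{2\log n}$. So $\delta\le1/L$ on $[-t_n,t_n]$ outside the set $W=\{|w|\le L\}$. In all cases $\limsup D/b<1$, and Theorem \ref{th:closed} applies. The set $W$ has length $O(\vartheta L)=o(\log n)$ in $t$. Hence the integral in \eqref{eq:closed} is $4e^{-x}+o(1)$ plus the contribution of $h^+$ on $W\cap I$.

In (a) put $h_0=b(x)-D\sim\sqrt L$. Laplace's method gives
\[
\frac12\int_Wh^+\varphi(h^+)\,dt\sim\vartheta h_0\varphi(h_0)\int_\R e^{-h_0Dw^2/4}\,dw
=\vartheta\sqrt{2h_0/D}\;e^{-h_0^2/2}\to\lambda e^{-x/\sqrt2}.
\]
If $r<1/4$, then $W\subset I$. If $r=1/4$, then $I$ ends at $w=O(L/\vartheta)=o(L^{-1/2})$, so we get half of this value. In (c) with $r=1/4$ we have $\limsup D/b<1-2^{-1/2}$, and the contribution of $W$ tends to $0$.

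\emph{2. The Gaussian factor for $r>1/4$.} Here $A\le CL^{1-\gamma}$. Choose $\gamma'\in(\gamma,(1+\gamma)/3)$, so that $\gamma'<1/2$. We have $z\le\chi(z)\le z+1$ for $z\ge0$. So the ratio in \eqref{eq:elast} is at most $\gamma'$ for $\vartheta\le z\le\sqrt{2\log n}$ and large $n$. Also $\Sigma\le n\eps$, which is twice its value at $z=\vartheta$. Hence $\Sigma(y)\le2Ay^{\gamma'}$ for all $y\ge1$, and $\delta\le CA(nu)^{\gamma'-1/2}$ for $1/n\le u\le1/2$.

On $[-t_n,t_n]$ we have $nu\ge L^3/2$. So $\delta=o(b)$ there, and $\delta\le1/L$ outside an interval of length $O(\log L)$. By Theorem \ref{th:closed}, the Gaussian factor tends to $\Psi(x)$.

\emph{3. Reduction of the Poisson factor.} On $(1-d,1)$ the intensity $nQ$ differs from the null intensity by $o(1)$ in total variation. For $r<1/4$ the same holds on $(0,d]$, because $\Sigma(nd)=n^{-2(1/2-\sqrt r)^2+o(1)}$. By Lemma \ref{lem:edge}(a) these factors tend to $1$. This settles the case $r<1/4$.

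Let $r\ge1/4$. For $|\log y|\le(\log n)^{1/4}$ the ratio in \eqref{eq:elast} is $\gamma+O((\log n)^{-3/4})$. For smaller $y$, both $\Sigma(y)$ and $Ay^\gamma$ are $o(1)$ by monotonicity. Therefore
\[
M_*(y):=nG(y/n)=y+Ay^\gamma+o(1)\qquad\text{uniformly for }0\le y\le L^5 .
\]
Let $y_i=n\inf\{v:nK_s(i/n,v)\le r_n+x\}$. There is no upper violation if and only if, for each $i$, fewer than $i$ Poisson points lie below $\min(y_i/n,d)$. Moreover, $P(N_0(d)\le L^5)\to1$. By Lemma \ref{lem:edge}(b),
\begin{equation}\label{eq:Gamma}
\Pi_n(s,x)=P\bigl(\Gamma_i\ge M_*(\min(y_i,nd))\text{ for all }i\le L^5\bigr)+o(1).
\end{equation}
Indices with $y_i=0$ impose no condition. For the others put $z_i=i/y_i-1>0$. The second term of $nK_s$ is $O(L^{10}/n)$, so $\ell_i:=y_i\phi_s(1+z_i)=L+O(\log L)$. It follows that
\begin{equation}\label{eq:rho}
M_*(y_i)=i-(1-\rho_i)(i-y_i)+o(1),\qquad\rho_i=A\,\ell_i^{-\sqrt r}R(z_i).
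\end{equation}
Considering $z_i\ge1$ and $z_i\le1$ separately shows that $i-y_i\ge\min(i,\sqrt{iL})/C$. Kolmogorov's inequality on dyadic blocks now gives, for each $\kappa>0$,
\begin{equation}\label{eq:tail}
\limsup_nP\bigl(\Gamma_i<M_*(y_i)\text{ for some }i\in[k,L^5]\text{ with }\rho_i\le1-\kappa\bigr)\le C_\kappa/k .
\end{equation}

We also need the shape of $R$. Since $\phi_s(1+z)=z^2\int_0^1(1-v)(1+vz)^{s-2}\,dv$,
\[
\frac{d\log\phi_s(1+z)}{d\log z}=2+(s-2)E\frac V{1+V},
\]
where $V$ has density proportional to $(z-v)(1+v)^{s-2}$ on $(0,z)$. These densities have a monotone likelihood ratio in $z$. So for $s<2$ the derivative decreases strictly from $2$ to $\max(s,1)$. This has three consequences.
\begin{itemize}
\item In (b), $R$ has a unique maximizer, and $R(0+)=R(\infty)=0$.
\item If $s\sqrt r=1$, then $R$ is nondecreasing with limit $(s(s-1))^{-\sqrt r}$. It is constant for $s=2$.
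\item If $r=1/4$ and $s<2$, then $R\le2^{-1/2}$ and $R(\infty)=0$.
\end{itemize}
For fixed $i$, either $y_i=0$, or $y_i\to0$ and $z_i\to\infty$. So in the first and the third situation $M_*(y_i)\to0$ for each fixed $i$.

\emph{4. The case $r=1/4$, $s<2$.} Here $\rho_i\le1-2^{-1/2}+o(1)$ for all $i$. By \eqref{eq:Gamma} and \eqref{eq:tail}, $\Pi_n\to1$.

\emph{5. The case $s\sqrt r\ge1$.} This covers (c), and also (a) for $(r,s)=(1/4,2)$, where $a=1-2^{-1/2}$. For fixed $i$ we have $y_i\sim(i^s/(s(s-1)L))^{1/(s-1)}$, so $M_*(y_i)\to a\,i^{s\gamma/(s-1)}$. Hence the probability stated in (c) is an upper bound for $\limsup\Pi_n$. By \eqref{eq:tail} it is the limit, provided that $\rho_i$ stays away from $1$ for all $i$ beyond a fixed index.

If $s\sqrt r=1$, then $\rho_i\le a+o(1)$, which suffices for $a<1$. The probability is $P(\Gamma_i\ge ai\text{ for all }i)=(1-a)_+$, see \cite{Pyke}. So for $a\ge1$ the upper bound already gives the limit $0$.

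If $s\sqrt r>1$, then $AL^{-\sqrt r}\le CL^{-(s\sqrt r-1)/(s-1)}$. For $z_i\le1$ the value $R(z_i)$ is bounded, so $\rho_i\to0$. For $z_i\ge1$ we have $R(z_i)\le Cz_i^{s\sqrt r-1}$ and $z_i\le(CL/i)^{1/(s-1)}$. Hence $\rho_i\le Ci^{-(s\sqrt r-1)/(s-1)}$, as required.

\emph{6. Case (b).} Now $\rho_i=(1+(\omega+o(1))/\sqrt L)\,R(z_i)/R(z_*)$. Fix a small $\eta>0$. By \eqref{eq:tail}, the indices with $|z_i-z_*|>\eta$ can be dropped from \eqref{eq:Gamma}.

Put $\phi_*=\phi_s(1+z_*)$ and $i_*=\lfloor L(1+z_*)/\phi_*\rfloor$. We have $i=\ell_i(1+z_i)/\phi_s(1+z_i)$, and $z\mapsto(1+z)/\phi_s(1+z)$ has a negative derivative. So $z_{i_*}=z_*+O(L^{-1}\log L)$, and the remaining indices satisfy $|i-i_*|\le C\eta L$. For them \eqref{eq:rho} gives
\[
M_*(y_i)\le i+\bigl(\omega z_*/\phi_*+C\eta+o(1)\bigr)\sqrt L,\qquad
M_*(y_{i_*})=i_*+\bigl(\omega z_*/\phi_*+o(1)\bigr)\sqrt L .
\]
By Kolmogorov's inequality, $\Gamma_i-i$ varies by $O_P(\sqrt{\eta L})$ over these indices. Finally, $(\Gamma_{i_*}-i_*)/\sqrt L$ is asymptotically normal with mean $0$ and variance $(1+z_*)/\phi_*$. Letting $n\to\infty$ and then $\eta\to0$, we obtain $\Pi_n\to\Pb\bigl(\omega z_*/\sqrt{(1+z_*)\phi_*}\bigr)$.

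Multiplying the two factors as in Theorem \ref{th:main} proves all three parts.
\end{proof}

\end{document}
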